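\documentclass[fleqn,a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\loc{\mathrm{loc}}

\title{A necessary and sufficient condition for the existence of the Fomin derivative of the invariant measure of a singular reaction--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reaction--diffusion equation in dimension $n\le3$ with noise $(-\Delta)^{-\gamma/2}dW$ and a reaction term $p$ which is the sum of a nonincreasing function and a bounded Borel function. Under polynomial growth conditions we determine exactly when the invariant measure $\nu$ is Fomin differentiable. Let $s=\frac{4\gamma-n}{2\gamma+2-n}$. If $p\in H^s_\loc(\R)$, then $\nu$ has a square integrable logarithmic derivative in every Cameron--Martin direction. Otherwise $\nu$ is differentiable in no direction, although it is equivalent to a Gaussian measure. In particular, all bounded Borel $p$ are admissible if and only if $\gamma\le n/4$, and all nonincreasing $p$ if and only if $\gamma<(n+2)/6$.
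\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 35R15, 35K57, 28C20

\section{Introduction}

Let $\O=(0,1)^n$ and $H=L^2(\O)$, with norm $|\cdot|$. Let $E$ be the space of continuous functions on $\overline\O$ vanishing on $\partial\O$, with norm $\|\cdot\|_\infty$. We study the equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX(t)=[AX(t)+p(X(t))]\,dt+B\,dW(t),\\[1mm]
X(0)=x\in E.
\end{array}\right.
\end{equation}
Here $A$ is the Dirichlet Laplacian, $B=(-A)^{-\gamma/2}$, $W$ is a cylindrical Wiener process in $H$, and $p:\R\to\R$ is a Borel function. For $p=0$ the invariant measure is the centered Gaussian measure $\mu$ with covariance $\frac12(-A)^{-1-\gamma}$. Its Cameron--Martin space is
$$
\mathcal H=D((-A)^{(1+\gamma)/2}),\qquad |h|_{\mathcal H}:=|(-A)^{(1+\gamma)/2}h|.
$$

For $\gamma\ne0$ the nonlinear system is not gradient, and there is no formula for its invariant measure $\nu$. Analysis with respect to $\nu$ then starts from an integration by parts formula
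\begin{equation}\label{ibp}
\int_H\langle D\varphi,h\rangle\,d\nu=\int_H\varphi\,v^h\,d\nu,\qquad\varphi\in C^1_b(H).
\end{equation}
The measure $\nu$ is {\em Fomin differentiable} along $h$ when \eqref{ibp} holds with $v^h\in L^1(H,\nu)$. It is {\em Skorokhod differentiable} along $h$ when the left hand side is merely bounded by $C\|\varphi\|_\infty$, see \cite{Bo10}.

When $p$ is a decreasing polynomial and $\frac n2-1<\gamma<1$, Da Prato and Debussche \cite{DaDe15} proved \eqref{ibp} for $h\in D(A)$, with $v^h\in L^2(H,\nu)$. In \cite{DaDe17} they reached $h\in D((-A)^{(1+\gamma+\delta)/2})$ for every $\delta>0$, with $v^h$ in all $L^q(H,\nu)$, $q<\infty$. R\"ockner and Wang \cite{RoWa} treated more general equations under Lipschitz type conditions. All these arguments differentiate the drift. No regularity is needed for drifts with values in the range of $B$, by a theorem of Bogachev and R\"ockner \cite{BoRo95}, but for $n=2,3$ not even $X(t)$ belongs to that range.

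Singular dissipative equations were proposed in \cite{DaDe15} as a next case to be treated. Their model example is \eqref{eq} with a decreasing, possibly discontinuous $p$ of polynomial growth, see \cite{DaRo02,DaRoWa09}. We solve this problem in a larger class of reaction terms, and the answer is not always positive.

\begin{Hypothesis}\label{h1}
$\max\{0,\frac n2-1\}<\gamma<\min\{1,\frac n2\}$. We set
$$
\theta=1+\gamma-\frac n2\in(0,1),\qquad s=1-\frac{1-\gamma}{\theta}=\frac{4\gamma-n}{2\gamma+2-n}<1 .
$$
\end{Hypothesis}

Fix $\zeta\in C_c^\infty(-1,1)$ such that the functions $\zeta_k=\zeta(\cdot-k)$, $k\in\mathbb Z$, sum to $1$.

\begin{Hypothesis}\label{h2}
There are $C,N,k_0\ge1$ such that:
\begin{enumerate}
\item[(i)] $p=p_0+p_1$, where $p_0$ is nonincreasing, $|p_0(v)|\le C(1+|v|)^N$, and $p_1$ is Borel with $|p_1|\le C$;
\item[(ii)] $\|\zeta_kp\|_{H^s(\R)}\le C|k|^N$ for $|k|>k_0$.
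\end{enumerate}
\end{Hypothesis}

\begin{Remark}\em
For $n=2,3$, Hypothesis \ref{h1} is the whole range considered in \cite{DaDe15}. For $n=1$ we do not treat $\gamma\le0$ or $\gamma\ge\frac12$. Condition (ii) only concerns the behaviour of $p$ at infinity. It follows from (i) if $s\le0$, or if $p_1=0$ and $s<\frac12$. It also holds if, outside a compact set, $p$ is $C^1$ with a polynomially bounded derivative.
\end{Remark}

\begin{Definition}
A {\em solution} of \eqref{eq} is a continuous adapted $E$--valued process $X$, on some filtered probability space carrying $W$, such that
$$
X(t)=e^{tA}x+\int_0^te^{(t-r)A}p(X(r))\,dr+W_A(t),\qquad W_A(t)=\int_0^te^{(t-r)A}B\,dW(r).
$$
\end{Definition}

Let $\rho_\sigma$ be the centered Gaussian density on $\R$ with variance $\sigma^2$, and write $f_\sigma=\rho_\sigma*f$. We call $p$ {\em regular} if it satisfies Hypothesis \ref{h2}(i) with $p_0,p_1\in C_b^\infty(\R)$. To approximate $p$, take an even cutoff $\vartheta\in C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$ and nonincreasing on $\R_+$. For $\alpha\in(0,1]$ set
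$$
p^\alpha_0=\rho_\alpha*\big[\vartheta(\alpha\,\cdot)\,p_0+(1-\vartheta(\alpha\,\cdot))\,p_0(2\alpha^{-1}\mathrm{sign}(\cdot))\big],\qquad p_1^\alpha=\rho_\alpha*p_1 .
$$
Then $p^\alpha=p_0^\alpha+p_1^\alpha$ is regular, satisfies Hypothesis \ref{h2}(i) uniformly in $\alpha$, and tends to $p$ almost everywhere. We denote by $P_t^\alpha$ the corresponding transition semigroup and by $\nu_\alpha$ its invariant measure. The next result is proved in the Appendix. For polynomial $p$, the property $\nu\ll\mu$ goes back to \cite{DaDe04}.

\begin{Proposition}\label{pinv}
Assume Hypotheses \ref{h1} and \ref{h2}(i). For every $x\in E$ problem \eqref{eq} has a solution. The law $P_t(x,\cdot)$ of $X(t)$ is uniquely determined, and $P_t$ is a Markov semigroup with a unique invariant measure $\nu$. Moreover $\nu_\alpha\to\nu$ weakly, $\nu$ is equivalent to $\mu$, and for all Borel sets $U$ and all $q,R\ge1$
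\begin{equation}\label{numu}
\nu(U)\le C_qR^{-q}+e^{CR^2}\mu(U)^{1/2}.
\end{equation}
\end{Proposition}

We can now state our main result.

\begin{Theorem}\label{main}
Under Hypotheses \ref{h1} and \ref{h2} the following are equivalent.
\begin{enumerate}
\item[(a)] $p\in H^s_\loc(\R)$.
\item[(b)] There is $C>0$ such that
\begin{equation}\label{ineq}
\Big|\int_H\langle D\varphi,h\rangle\,d\nu\Big|\le C\,\|\varphi\|_{L^2(H,\nu)}\,|h|_{\mathcal H},\qquad\varphi\in C_b^1(H),\ h\in\mathcal H.
\end{equation}
\item[(c)] $\nu$ is Fomin differentiable along some $h\in H\setminus\{0\}$.
\item[(d)] $\nu$ is Skorokhod differentiable along some $h\in H\setminus\{0\}$.
\end{enumerate}
In this case the set of directions of differentiability is exactly $\mathcal H$.
\end{Theorem}

Thus for $\gamma\le n/4$ the inequality of \cite{DaDe15} holds, in the optimal norm, with no regularity of $p$ at all. On the other hand, for $p=-\mathrm{sign}$ and $\gamma\ge(n+2)/6$ the equation is dissipative and $\nu$ has no direction of differentiability.

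Section 2 contains estimates which do not involve $p'$. In Section 3 we prove \eqref{ineq} up to an explicit remainder. We use the commutation identity of \cite{DaDe15} with a random direction, chosen so that $p'(X)$ cancels. In Section 4 we show that the one--point density of $\nu$ has exactly $2/\theta-1$ more derivatives than $p$. In Section 5 we show that differentiability of $\nu$ forces this density to have $1+n/(2\theta)$ derivatives. The identity
\begin{equation}\label{count}
1+\frac n{2\theta}=s+\frac2\theta-1
\end{equation}
then gives the converse. Section 6 collects some consequences.

Several tools are borrowed: the mild It\^o formula \cite{DaJeRo19}, used as in the It\^o--Tanaka trick of \cite{FlGuPr10}; coupling by change of measure \cite{MaSu05,Wa13}; the removal of a rough potential by an exponential factor \cite{HaLa15}; and local nondeterminism \cite{Pi78}. The study of densities by comparison with the Gaussian part of the equation is in the spirit of \cite{FoPr10}.

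\section{Estimates for $X(t,\xi)$ and for $DP_t\varphi$}

In Sections 2 and 3 we assume Hypotheses \ref{h1} and \ref{h2}(i), and constants depend on $p$ only through the constants in Hypothesis \ref{h2}(i). We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

Let $d(\xi)=\mathrm{dist}(\xi,\partial\O)$, let $G_t(\xi,\eta)$ be the kernel of $e^{tA}$, and let $\Gamma_t$ be the heat kernel of $\R^n$. The following bounds are classical on the cube. We have $0\le G_t(\xi,\eta)\le\Gamma_t(\xi-\eta)$ and, for $t\le1$ and $0\le a<1$,
\begin{equation}\label{ker}
|\nabla_\xi G_t(\xi,\eta)|\le Ct^{-1/2}\Gamma_{2t}(\xi-\eta),\qquad\int_\O\Gamma_{2t}(\xi-\eta)\,d(\eta)^{-a}d\eta\le C(d(\xi)+\sqrt t)^{-a}.
\end{equation}
For all $t$ we have $e^{tA}1\le Ce^{-t}(1\wedge d/\sqrt t)$ and $G_t(\xi,\xi)\le Ct^{-n/2}e^{-t}(1\wedge d(\xi)^2/t)$. Finally $G_t(\xi,\xi)\ge ct^{-n/2}$ for $t\le3d(\xi)^2$.

Set
$$
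\beta_t(\xi)^2=|BG_t(\xi,\cdot)|^2=c\int_0^\infty r^{\gamma-1}G_{r+2t}(\xi,\xi)\,dr,\qquad\sigma_t(\xi)^2=\int_0^t\beta_u(\xi)^2du ,
$$
so that $\sigma_t(\xi)^2$ is the variance of $W_A(t,\xi)$. The above bounds give
$$
\beta_t^2\le Ct^{\theta-1}(1\wedge d^2/t),\qquad c(t\wedge d^2)^\theta\le\sigma_t^2\le C(t\wedge1)^\theta .
$$
Hence, with $b_t=(1+\sqrt t/d)^\theta$,
\begin{equation}\label{sig}
\sigma_t^{-1}\le Ct^{-\theta/2}b_t,\qquad\sigma_t^{-2}\beta_t\le Ct^{-(1+\theta)/2}b_t,\qquad\sigma_t^{-2}e^{tA}1\le Ct^{-\theta}e^{-t}b_t .
\end{equation}

Let $X$ be a solution and $Y=X-W_A$. Since $\mathrm{sign}(Y)\,p(X)\le|p_0(W_A)|+C$, Kato's inequality gives, pointwise on $\O$,
$$
|Y(t)|\le e^{tA}|x|+\int_0^te^{(t-r)A}\big(|p_0(W_A(r))|+C\big)dr .
$$
By the usual bounds for $W_A$ in $E$, see \cite{DaZa14}, it follows that
\begin{equation}\label{mom}
\E\sup_{t\le r\le t+1}\|X(r)\|_\infty^q\le C_q(1+e^{-t}\|x\|_\infty^q),\qquad t\ge0,\ q\ge1 .
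\end{equation}
In particular $\int\|x\|_\infty^q\,d\nu\le C_q$ for every invariant measure $\nu$.

Let $f\in C_b^2(\R)$. It\^o's formula for $r\mapsto f_{\sigma_{t-r}}(e^{(t-r)A}X(r)(\xi))$, with $\sigma_u=\sigma_u(\xi)$, gives
\begin{equation}\label{ito}
\begin{aligned}
f(X(t,\xi))={}&f_{\sigma_t}(e^{tA}X(0)(\xi))+\int_0^tf'_{\sigma_{t-r}}(e^{(t-r)A}X(r)(\xi))\;e^{(t-r)A}p(X(r))(\xi)\,dr\\
&+\int_0^tf'_{\sigma_{t-r}}(e^{(t-r)A}X(r)(\xi))\,\langle BG_{t-r}(\xi,\cdot),dW(r)\rangle .
\end{aligned}
\end{equation}
The same computation applies with any finite signed measure $\lambda$ in place of $\delta_\xi$, the variance being $\Sigma_t^2=\E\,\lambda(W_A(t))^2$. We integrate it with respect to an invariant measure $\nu$ and let the length of the time interval tend to infinity. This yields, for $u\ge0$,
\begin{equation}\label{stat}
\int f_{\Sigma_u}(\lambda(e^{uA}x))\,\nu(dx)=f_{\Sigma_\infty}(0)+\int_u^\infty\!\!\int\lambda(e^{tA}p(x))\,f'_{\Sigma_t}(\lambda(e^{tA}x))\,\nu(dx)\,dt .
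\end{equation}
For $\lambda=\delta_\xi$, the left hand side therefore equals $\int_\R f\,m_{u,\xi}\,dv$, where
$$
m_{u,\xi}(v)=\rho_{\sigma_\infty}(v)-\int_u^\infty\!\!\int e^{tA}p(x)(\xi)\;\rho'_{\sigma_t}(v-e^{tA}x(\xi))\,\nu(dx)\,dt .
$$
For bounded $\sigma$ we have $|\rho_\sigma'(v-y)|\le C_M\sigma^{-2}(1+|y|)^M(1+|v|)^{-M}$. So \eqref{sig} and $\theta<1$ imply
\begin{equation}\label{dens}
0\le m_{u,\xi}(v)\le C_M\,d(\xi)^{-\theta}(1+|v|)^{-M},\qquad u\ge0,\ M\ge0 .
\end{equation}
In particular $m_\xi:=m_{0,\xi}$ is the density of $x(\xi)$ under $\nu$.

\begin{Lemma}\label{lcoup}
Let $f\in C_b^\infty(\R)$ be nonincreasing, and let $P^f_t$ be the transition semigroup for the reaction term $f$. Let $t\le1$, $x,y\in H$, and let $X$ solve
$$
dX=[AX+f(X)+F]\,dt+B\,dW,\qquad X(0)=x,
$$
with $F$ continuous and adapted. Set $K=|x-y|/t+\sup_{r\le t}|F(r)|$. Then for every $R>0$ and every Borel set $U$,
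\begin{equation}\label{c1}
\P(X(t)\in U)\le\P(K>R)+e^{CR^2}P_t^f(y,U)^{1/2}.
\end{equation}
If $K\le R$ almost surely, then for Borel $\psi\ge0$,
\begin{equation}\label{c2}
P_t^f\psi(y)\le e^{CR^2}\big[\E\,\psi(X(t))^{4/3}\big]^{3/4}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $k(r)=2/(t-r)$, and let $(k+A)^+$ be the positive part of the self--adjoint operator $k+A$. Solve on $[0,t)$
$$
z'=Az+f(X)-f(X-z)+F-(k+A)^+z,\qquad z(0)=x-y .
$$
Since $A-(k+A)^+\le-k$, we have $\frac12\frac d{dr}|z|^2\le-k|z|^2+|F||z|$. Hence $|z(r)|\le K(t-r)$. The control $u=B^{-1}(k+A)^+z$ satisfies $|u|\le k^{1+\gamma/2}|z|$, so that $\int_0^t|u|^2dr\le CK^2$ because $\gamma<1$.

The process $X-z$ starts at $y$, equals $X(t)$ at time $t$, and solves the equation with reaction term $f$ driven by $W+\int_0^\cdot u\,dr$. If $K\le R$, the Girsanov density $\mathcal E$ satisfies $\|\mathcal E^{\pm1}\|_4\le e^{CR^2}$, and $P_t^f\psi(y)=\E[\mathcal E\psi(X(t))]$. Both inequalities then follow from H\"older's inequality. In general, \eqref{c1} follows by switching $u$ off as soon as $|x-y|/t+|F(r)|$ exceeds $R$.
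\end{proof}

For regular $p$, equation \eqref{eq} has a unique strong solution for every $x\in H$. In that case $P_t$ preserves $C_b^1(H)$ and the Bismut--Elworthy--Li formula holds, see \cite{Ce01,DaDe15}.

\begin{Proposition}\label{pgrad}
Let $p$ be regular, $0<t\le1$ and $\varphi\in C_b^1(H)$. Then
\begin{equation}\label{grad}
|DP_t\varphi|^2\le Ct^{-1-\gamma}\big[P_t(\varphi^2)-(P_t\varphi)^2\big],\qquad\|DP_t\varphi\|_\infty\le C\|D\varphi\|_\infty .
\end{equation}
\end{Proposition}

\begin{proof}
Write $P^0=P^{p_0}$, $a=(1+\gamma)/2<1$ and $q=3/2$. Let $\eta^h$ be the derivative, in the direction $h$, of the flow with reaction term $p_0$. As in \cite{DaDe15}, the energy inequality and interpolation give $|\eta^h|\le|h|$ and $\int_0^t|B^{-1}\eta^h|^2dr\le t^{1-\gamma}|h|^2$. The Bismut--Elworthy--Li formula reads
$$
\langle DP^0_t\psi(x),h\rangle=\frac1t\,\E\Big[\psi(X(t))\int_0^t\langle B^{-1}\eta^h,dW\rangle\Big].
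$$
It yields $|DP_t^0\psi|\le Ct^{-a}(P_t^0|\psi|^q)^{1/q}$ for $\psi\in C_b(H)$. We differentiate the identity
$P_r\varphi=P_r^0\varphi+\int_0^rP^0_{r-u}\langle p_1(\cdot),DP_u\varphi\rangle du$ and find
\begin{equation}\label{duh}
|DP_r\varphi|\le|DP^0_r\varphi|+C\int_0^r(r-u)^{-a}\big(P^0_{r-u}|DP_u\varphi|^q\big)^{1/q}du .
\end{equation}
The second inequality in \eqref{grad} follows by the singular Gronwall lemma.

Now fix $x$ and set $M(r)=(P^0_{t-r}|DP_r\varphi|^q(x))^{1/q}$. By \eqref{duh} and Minkowski's inequality,
$$
M(r)\le Cr^{-a}(P_t^0|\varphi|^q(x))^{1/q}+C\int_0^r(r-u)^{-a}M(u)\,du .
$$
Hence $|DP_t\varphi(x)|=M(t)\le Ct^{-a}(P_t^0|\varphi|^q(x))^{1/q}$. By \eqref{c2} with $f=p_0$, $F=p_1(X)$ and $y=x$, this is at most $Ct^{-a}(P_t\varphi^2(x))^{1/2}$. It remains to subtract from $\varphi$ the constant $P_t\varphi(x)$.
\end{proof}

\section{An integral inequality with remainder}

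Fix $M=2N+4$, and let $\|\cdot\|_*$ be the norm of $L^2(\R,(1+|v|)^{-M}dv)$. For $0\le\delta<1$ define the seminorms
$$
[f]_\delta^2=\int_\delta^1\sigma^{1-2s}\,\|f'_\sigma\|_*^2\,d\sigma .
$$
We also write $J(\varphi,h)=\int_H\langle D\varphi,h\rangle\,d\nu$. The goal of this section is the following estimate.

\begin{Proposition}\label{prem}
For all $\delta\in(0,1)$, $\varphi\in C_b^1(H)$ and $h\in\mathcal H$,
\begin{equation}\label{rem}
|J(\varphi,h)|\le C\,|h|_{\mathcal H}\Big((1+[p]_\delta)\,\|\varphi\|_{L^2(H,\nu)}+\delta^{(1-\theta)/\theta}\|D\varphi\|_\infty\Big).
\end{equation}
\end{Proposition}

For fixed $\delta>0$ we have $[p^\alpha]_\delta\to[p]_\delta$ by dominated convergence, and $\nu_\alpha\to\nu$. So in this section we may assume that $p$ is regular. Let $X$ be a stationary solution and set
$$
w(t)=\int_0^te^{(t-r)A}p'(X(r))\,dr,\qquad Y(r)=(1+\|X(r)\|_\infty)^N .
$$
Choose $c_0\in(0,1]$ such that $\sigma_u\ge2c_0u^{\theta/2}$ whenever $u\le d^2$. Put
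$$
\Phi(u)=\|p'_{c_0u^{\theta/2}}\|_*\le Cu^{-\theta/2},\qquad\varepsilon(\tau)=\tau+\tau^{1/2}\int_0^\tau u^{-1/2}\Phi(u)\,du .
$$

\begin{Lemma}\label{lw}
There is $C_0$ such that the process $z(t)=w(t)-C_0\int_0^tY(r)dr$ has the following properties. For $t\le1$, $\xi\in\O$, $i=0,1$ and $2\le q<\infty$,
\begin{equation}\label{w1}
\|\nabla^iw(t,\xi)\|_q\le C_q\,t^{1-(\theta+i)/2},\qquad\|e^{z(t,\xi)}\|_q\le C_q,
\end{equation}
and
\begin{equation}\label{w2}
\|e^{z(t,\xi)}-1\|_2\le C\,\varepsilon(t)/d(\xi).
\end{equation}
\end{Lemma}

\begin{proof}
{\it Step 1}. Proof of \eqref{w1}.

By \eqref{ito} with $f=p'$ and the stochastic Fubini theorem, $\nabla^iw(t,\xi)=S_1+S_2+\int_0^t\langle\Theta(r),dW(r)\rangle$. Here, with $\sigma_u=\sigma_u(\eta)$,
\begin{align*}
S_1&=\int_0^t\!\!\int_\O\nabla^iG_{t-u}(\xi,\eta)\,p'_{\sigma_u}(e^{uA}X(0)(\eta))\,d\eta\,du,\\
S_2&=\int_0^t\!\!\int_0^{t-r}\!\!\!\int_\O\nabla^iG_{t-r-u}(\xi,\eta)\,p''_{\sigma_u}(e^{uA}X(r)(\eta))\;e^{uA}p(X(r))(\eta)\,d\eta\,du\,dr,\\
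\Theta(r)&=\int_0^{t-r}\!\!\!\int_\O\nabla^iG_{t-r-u}(\xi,\eta)\,p''_{\sigma_u}(e^{uA}X(r)(\eta))\;BG_u(\eta,\cdot)\,d\eta\,du .
\end{align*}
We have $|p^{(j)}_\sigma(y)|\le C\sigma^{-j}(1+|y|)^N$. By \eqref{ker}, $\int_\O\Gamma_{2r}(\xi-\eta)b_u(\eta)d\eta\le C(1+(u/r)^{\theta/2})$. Since $i+\theta<2$, this gives for $a<1$
$$
\int_0^t\!\!\int_\O(t-u)^{-i/2}\,\Gamma_{2(t-u)}(\xi-\eta)\,u^{-a}b_u(\eta)\,d\eta\,du\le Ct^{1-a-i/2}.
$$
Using \eqref{sig} we obtain
\begin{equation}\label{crude}
\begin{aligned}
&|S_1|\le CY(0)\,t^{1-(\theta+i)/2},\qquad|S_2|\le C\int_0^tY(r)^2(t-r)^{1-\theta-i/2}dr,\\
&|\Theta(r)|\le CY(r)(t-r)^{(1-\theta-i)/2}.
\end{aligned}
\end{equation}
The first bound in \eqref{w1} follows from \eqref{mom} and Burkholder's inequality.

The part of $w$ coming from $p_0'$ is nonpositive. For the part coming from $p_1'$, the estimates \eqref{crude} hold with one factor $Y$ less, because $p_1$ is bounded. So, for a suitable $C_0$, $z(t,\xi)$ is at most a constant plus a stochastic integral with bounded quadratic variation. This proves the second bound.\medskip

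{\it Step 2}. Proof of \eqref{w2}.

We have $|e^z-1|\le|z|+z^2(1+e^z)$, so \eqref{w1} gives $\|e^z-1\|_2\le\|w\|_2+Ct$. Take $i=0$. By \eqref{crude}, $\|S_2\|_2\le Ct$. In $S_1$ and $\Theta$ we split the integral in $\eta$ into two regions.

If $d(\eta)<\sqrt t$, then $d(\xi)\le\sqrt t+|\xi-\eta|$. Hence $G_r(\xi,\eta)\le C\sqrt t\,d(\xi)^{-1}\Gamma_{2r}(\xi-\eta)$ for $r\le t$. By the computation of Step 1, this region contributes at most $Ct^{(3-\theta)/2}/d(\xi)\le Ct/d(\xi)$ to $\|w\|_2$.

Now let $d(\eta)\ge\sqrt t$, $u\le t$ and $\sigma=\sigma_u(\eta)\ge2c_0u^{\theta/2}$. By Jensen's inequality,
$$
|p_\sigma^{(j)}|^2\le\rho_{\sigma/\sqrt2}*|p^{(j)}_{\sigma/\sqrt2}|^2\le\sqrt2\;\rho_\sigma*|p^{(j)}_{\sigma/\sqrt2}|^2 .
$$
Moreover $p'_{\sigma/\sqrt2}=\rho_{\sigma'}*p'_{c_0u^{\theta/2}}$ with $\sigma/2\le\sigma'\le C$. Convolution with $\rho_{\sigma'}$ or with $\sigma'\rho'_{\sigma'}$ is bounded for $\|\cdot\|_*$. So \eqref{dens} yields, for $j=1,2$,
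$$
\|p^{(j)}_\sigma(e^{uA}X(r)(\eta))\|_2\le Cd(\eta)^{-\theta/2}\,u^{-(j-1)\theta/2}\,\Phi(u).
$$
By \eqref{ker}, this region contributes at most $Cd(\xi)^{-\theta/2}\int_0^t\Phi\,du$ to $\|S_1\|_2$. Since $\beta_u\le Cu^{(\theta-1)/2}$, it contributes at most $Cd(\xi)^{-\theta/2}\int_0^tu^{-1/2}\Phi\,du$ to $\|\,|\Theta(r)|\,\|_2$. We conclude by It\^o's isometry.
\end{proof}

\begin{Lemma}\label{lstep}
For $\tau\le1$, $\psi\in C_b^1(H)$ and $h\in D(A)$,
$$
|J(\psi,h)-J(P_\tau\psi,h)|\le C\big(\tau|Ah|+\varepsilon(\tau)|\nabla h|\big)\sup_{0\le t\le\tau}\|DP_t\psi\|_{L^2(H,\nu;H)} .
$$
\end{Lemma}

\begin{proof}
Consider the adapted direction $k(t)=h\,e^{z(t)}$. For fixed $\omega$ the functions $h,w,\nabla w$ are bounded, and $k\in L^2(0,\tau;D(A))\cap H^1(0,\tau;H)$. Since $\partial_tw=\Delta w+p'(X)$, we have
$$
k'=Ak+p'(X)k+R,\qquad R=-e^z\big(\Delta h+2\nabla h\cdot\nabla w+h|\nabla w|^2+C_0Yh\big).
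$$
By \eqref{w1}, $\E|R(t)|^2\le C|Ah|^2$.

Let $U(\tau,t)$ be the evolution operator of $A+p'(X(\cdot))$. Then $k(\tau)=U(\tau,0)h+\int_0^\tau U(\tau,t)R(t)dt$, and $\E[U(\tau,t)^*D\psi(X(\tau))\,|\,\mathcal F_t]=DP_{\tau-t}\psi(X(t))$. Therefore
$$
J(\psi,h)-J(P_\tau\psi,h)=-\E\langle D\psi(X(\tau)),h(e^{z(\tau)}-1)\rangle+\int_0^\tau\E\langle DP_{\tau-t}\psi(X(t)),R(t)\rangle\,dt .
$$
Now use \eqref{w2} and Hardy's inequality $|h/d|\le C|\nabla h|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prem}]
Let $\tau_j=2^{-j}$, and let $h_j$ be the spectral projection of $h$ on $\{-A\le2^j\}$. Then $h_0=0$ and, since $\gamma<1$,
\begin{equation}\label{s1}
\sum_{j\ge1}\tau_j^{-1-\gamma}\big(\tau_j|Ah_j|+|h_j-h_{j-1}|\big)^2\le C|h|_{\mathcal H}^2 .
\end{equation}
Set $D_j=\sup_{\tau_j\le r\le2\tau_j}\|DP_r\varphi\|_{L^2(H,\nu;H)}$. We apply \eqref{grad} to $P_{\tau_j/2}\varphi$ and integrate with respect to $\nu$. This gives
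$\tau_j^{1+\gamma}D_j^2\le C\int[(P_{\tau_j/2}\varphi)^2-(P_{2\tau_j}\varphi)^2]\,d\nu$. The right hand side telescopes, so
\begin{equation}\label{s2}
\sum_{j\ge1}\tau_j^{1+\gamma}D_j^2\le C\|\varphi\|^2_{L^2(H,\nu)},\qquad\mbox{and also}\quad D_j\le C\|D\varphi\|_\infty .
\end{equation}
Since $J(P_{\tau_j}\varphi,h_j)\to J(\varphi,h)$, Lemma \ref{lstep} gives
\begin{equation}\label{s3}
\begin{aligned}
|J(\varphi,h)|&\le\sum_{j\ge1}\big(|J(P_{\tau_j}\varphi,h_j)-J(P_{2\tau_j}\varphi,h_j)|+|J(P_{2\tau_j}\varphi,h_j-h_{j-1})|\big)\\
&\le C\sum_{j\ge1}D_j\big(\tau_j|Ah_j|+|h_j-h_{j-1}|+\varepsilon(\tau_j)|h|_{\mathcal H}\big).
\end{aligned}
\end{equation}
Define $u_0$ by $c_0u_0^{\theta/2}=\delta$. Let $\varepsilon_\delta$ be defined as $\varepsilon$, with $\Phi1_{\{u>u_0\}}$ in place of $\Phi$. Then
$$
\varepsilon(\tau)\le\varepsilon_\delta(\tau)+C\tau^{1/2}\delta^{(1-\theta)/\theta}.
$$
By the Cauchy--Schwarz inequality, $\varepsilon_\delta(\tau)^2\le2\tau^2+C\tau^{1+\gamma/2}\int_0^\tau u^{-\gamma/2}\Phi^2\,1_{\{u>u_0\}}du$. Hence
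$$
\sum_{j\ge1}\tau_j^{-1-\gamma}\varepsilon_\delta(\tau_j)^2\le C+C\int_0^1u^{-\gamma}\Phi(u)^2\,1_{\{u>u_0\}}du\le C(1+[p]_\delta^2).
$$
In the last step we substituted $\sigma=c_0u^{\theta/2}$ and used $(1-\gamma)/\theta=1-s$. Now \eqref{rem} follows from \eqref{s1}--\eqref{s3} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Occupation functionals and the one--point density}

From now on $p$ is no longer assumed regular. Fix a closed cube $Q\subset\O$ and a smooth $\psi\ge0$, not identically zero, supported in the interior of $Q$. Constants may depend on $Q$ and $\psi$. Set
$$
m(v)=\int_Q\psi(\xi)\,m_\xi(v)\,d\xi .
$$
We use the convention $\hat f(\omega)=\int e^{i\omega v}f(v)dv$.

\begin{Lemma}\label{locc}
Let $\chi$ be bounded and Borel on $Q$. For a real Schwartz function $g$ set $T_g(x)=\int_Q\chi(\xi)g(x(\xi))\,d\xi$. Then
\begin{equation}\label{occ}
\|T_g\|_{L^q(H,\nu)}\le C_{q,\chi}\,\|g\|_{H^{-n/(2\theta)}(\R)},\qquad q<\infty .
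\end{equation}
Moreover $m(v)>0$ for all $v\in\R$.
\end{Lemma}

\begin{proof}
{\it Step 1}. For $F\ge0$ and $k\in\N$,
\begin{equation}\label{lt}
\Big\|\int_QF(x(\xi))\,d\xi\Big\|_{L^k(H,\mu)}\le Ck\,\|F\|_{L^1(\R)} .
\end{equation}
Let $\xi_1,\dots,\xi_k\in Q$ be distinct, and let $r_j$ be the distance from $\xi_j$ to $\partial\O\cup\{\xi_1,\dots,\xi_{j-1}\}$. Let $f$ be a smooth bump of height $1$ and radius $r_j$ centered at $\xi_j$. Then $|f|^2_{\mathcal H}\le|f|^{1-\gamma}|Af|^{1+\gamma}\le Cr_j^{-2\theta}$. Every $\lambda=\delta_{\xi_j}-\sum_{i<j}c_i\delta_{\xi_i}$ satisfies $1=\lambda(f)^2\le2|f|_{\mathcal H}^2\mathrm{Var}_\mu(\lambda)$. So the variance of $x(\xi_j)$ given $x(\xi_1),\dots,x(\xi_{j-1})$ is at least $cr_j^{2\theta}$. The joint density of the $x(\xi_j)$ is therefore at most $C^k\prod_jr_j^{-\theta}$. Since $\int_Qr_j^{-\theta}d\xi_j\le Cj$, we get \eqref{lt}.\medskip

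{\it Step 2}. Proof of \eqref{occ}.

Let $\|g\|_{H^{-n/(2\theta)}}=1$. Set $y_u=c\int_u^\infty r^{\gamma/2}e^{rA}dW(r)$, with $c$ such that $y_0$ has law $\mu$. For $\xi\in Q$ and $u\le1$, the variance $\varsigma_u(\xi)^2$ of $y_0(\xi)-y_u(\xi)$ is at least $4c_1^2u^\theta$, for some $c_1>0$. We apply It\^o's formula as $u$ decreases from $1$ to $0$. It shows that $T_g(y_0)$ is the sum of $\int_Q\chi\,g_{\varsigma_1}(y_1)\,d\xi$, which is bounded by $C$, and of a martingale with quadratic variation
$$
\mathcal V=c^2\int_0^1u^\gamma\big|e^{uA}[\chi\,g'_{\varsigma_u}(y_u)]\big|^2du\le C\int_0^1u^\gamma\int_Q|g'_{\varsigma_u}(y_u(\xi))|^2d\xi\,du .
$$
Let $F_u=|g'_{c_1u^{\theta/2}}|^2$. By Jensen's inequality $|g'_{\varsigma_u}|^2\le2\rho_{\varsigma_u}*F_u$. That is,
$|g'_{\varsigma_u}(y_u(\xi))|^2\le2\,\E[F_u(y_0(\xi))\,|\,y_u]$. By \eqref{lt} and Plancherel's identity,
$$
\|\mathcal V\|_k\le Ck\int_\R|\hat g(\omega)|^2\,\omega^2\int_0^1u^\gamma e^{-c_1^2u^\theta\omega^2}du\,d\omega\le Ck,
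$$
because $2-2(1+\gamma)/\theta=-n/\theta$. Burkholder's constant in $L^q$ is $O(\sqrt q)$, so $\|T_g\|_{L^q(H,\mu)}\le Cq$. Hence $\mu(|T_g|>K)\le Ce^{-cK}$. Now apply \eqref{numu} with $R^2$ a small multiple of $K$.\medskip

{\it Step 3}. Positivity.

The function $m$ is continuous, by the formula for $m_{0,\xi}$. Suppose that $m(v)=0$, and let $L_\sigma(x)=\int_Q\psi\,\rho_\sigma(v-x(\xi))\,d\xi\ge0$. As $\sigma\to0$ we have $L_\sigma\to0$ in $L^1(H,\nu)$, hence in $\mu$--probability. By \eqref{lt} the convergence also holds in $L^1(H,\mu)$. This is impossible, since $\int L_\sigma\,d\mu\to\int_Q\psi(\xi)\rho_{\sigma_\infty(\xi)}(v)\,d\xi>0$.
\end{proof}

We next show that, under $\nu$, a small increment of $x$ is almost Gaussian and almost independent of the value of $x$. For $\xi,\eta\in Q$, $0<t\le1$ and $\omega\in\R$ put
$$
I(x)=e^{tA}x(\xi)-x(\eta),\qquad\ell=\sqrt t+|\xi-\eta|,\qquad Z=1+|\omega|\ell^\theta,\qquad V=\int I^2\,d\mu .
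$$
Let $m^\omega=m^\omega_{t,\xi,\eta}$ be the density of the image of $e^{i\omega I}\nu$ under the map $x\mapsto x(\eta)$. Note that $m^0=m_\eta$.

\begin{Lemma}\label{ldec}
We have $\|I\|_{L^q(H,\nu)}\le C_q\ell^\theta$ and $\|m^\omega\|_{C_b^1(\R)}\le CZ^2$. For each $\beta\in(0,1)$ there is $\kappa>0$ such that
\begin{equation}\label{dec}
\|m^\omega-e^{-\omega^2V/2}m_\eta\|_{C_b^\beta(\R)}\le CZ^3\ell^\kappa .
\end{equation}
\end{Lemma}

\begin{proof}
{\it Step 1}. Covariances.

For Lipschitz $x\in E$ we have $|I(x)|\le C\ell\|\nabla x\|_\infty$. Hence, for bounded $x$,
\begin{equation}\label{incr}
|I(e^{uA}x)|\le Ce^{-u}(1\wedge\ell/\sqrt u)\,\|x\|_\infty .
\end{equation}
For finite measures $\lambda,\lambda'$ and a constant $c_\gamma>0$,
\begin{equation}\label{cov}
\E[\lambda(W_A(u))\lambda'(W_A(u))]=c_\gamma\int_0^\infty\big(r^\gamma-(r-2u)_+^\gamma\big)\langle e^{rA}\lambda,\lambda'\rangle\,dr .
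\end{equation}
By \eqref{incr} and $G_r\le Cr^{-n/2}$,
$$
|\langle e^{rA}I,\delta_\eta\rangle|\le Cr^{-n/2}e^{-r/2}(1\wedge\ell/\sqrt r),\qquad0\le\langle e^{rA}I,I\rangle\le Cr^{-n/2}(1\wedge\ell^2/r).
$$
Let $V_u$ be the variance of $I(W_A(u))$, and $c_u$ its covariance with $W_A(u,\eta)$. Fix $0<\kappa_0<\theta\wedge(1-\theta)$. Then
\begin{equation}\label{cov2}
V_u\le V\le C\ell^{2\theta},\qquad V-V_u\le C\ell^2u^{\theta-1},\qquad|c_u|\le C\ell^{\theta+\kappa_0}.
\end{equation}
The bound on $\|I\|_{L^q(H,\nu)}$ follows by applying $I$ to the mild equation at time $1$, and using \eqref{mom}, \eqref{incr} and \eqref{cov2}.\medskip

{\it Step 2}. Fourier transform.

Take $\lambda=k\delta_\eta+\omega I$ with $k\in\R$. Then $\Sigma_u^2=k^2\sigma_u^2+2k\omega c_u+\omega^2V_u$, where $\sigma_u=\sigma_u(\eta)$. By \eqref{stat},
\begin{equation}\label{four}
\widehat{m^\omega}(k)=e^{-\Sigma_\infty^2/2}+i\int_0^\infty e^{-\Sigma_u^2/2}\int\lambda(e^{uA}p(x))\,e^{i\lambda(e^{uA}x)}\,\nu(dx)\,du .
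\end{equation}
We compare this with the same formula for $\omega=0$, multiplied by $e^{-\omega^2V/2}$. By \eqref{incr} and \eqref{cov2},
\begin{align*}
|\omega I(e^{uA}y)|&\le CZ\ell^{1-\theta}u^{-1/2}e^{-u}\|y\|_\infty\qquad(y=x\mbox{ or }p(x)),\\
|\Sigma_u^2-k^2\sigma_u^2-\omega^2V|&\le C|k|Z\ell^{\kappa_0}+CZ^2\ell^{2-2\theta}u^{\theta-1}.
\end{align*}
The singularities in $u$ are integrable, so
\begin{equation}\label{low}
|\widehat{m^\omega}(k)-e^{-\omega^2V/2}\,\widehat{m_\eta}(k)|\le C(Z+|k|)^3\ell^{\kappa_0}.
\end{equation}

{\it Step 3}. Conclusion.

The function $k\mapsto e^{-\Sigma_u^2/2}$ is the Fourier transform of
$$
K_u(v)=e^{-\omega^2(V_u-c_u^2/\sigma_u^2)/2}\,e^{i\omega c_uv/\sigma_u^2}\,\rho_{\sigma_u}(v).
$$
Since $c_u^2\le\sigma_u^2V_u$, we have $|K_u^{(j)}|\le C(Z/\sigma_u)^j\rho_{2\sigma_u}$. Inverting \eqref{four} gives
$$
m^\omega(v)=K_\infty(v)+\int_0^\infty\!\!\int e^{i\omega I(e^{uA}x)}\big[i\omega I(e^{uA}p(x))K_u-e^{uA}p(x)(\eta)K_u'\big](v-e^{uA}x(\eta))\,\nu(dx)\,du .
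$$
By \eqref{incr}, $|\omega I(e^{uA}p(x))|\le CZ\sigma_u^{-1}e^{-u}\|p(x)\|_\infty$. By \eqref{dens},
$$
\int\rho_{2\sigma_u}(v-e^{uA}x(\eta))\,\nu(dx)=\rho_{\sqrt3\sigma_u}*m_{u,\eta}(v)\le C .
$$
By H\"older's inequality, the same integral with the weight $\|p(x)\|_\infty$ is at most $C_\epsilon\sigma_u^{-\epsilon}$, for any $\epsilon>0$. Choosing $\theta(2+\epsilon)<2$, we obtain
$$
\|m^\omega\|_{C_b^1}\le CZ^2\Big(1+\int_0^\infty e^{-u}\sigma_u^{-2-\epsilon}du\Big)\le CZ^2 .
$$
Finally, split the function in \eqref{dec} smoothly at frequency $L\ge1$. The high frequency part has $C_b^\beta$ norm at most $CZ^2L^{\beta-1}$. By \eqref{low}, the other part has norm at most $CZ^3L^5\ell^{\kappa_0}$. Take $L=1+\ell^{-\kappa_0/6}$.
\end{proof}

Take an even $\phi\in C_c^\infty(\R)$ supported in $\{\frac12\le|\omega|\le2\}$, such that $\phi_\infty(\omega):=\sum_{j\ge1}\phi(2^{-j}\omega)$ equals $1$ for $|\omega|\ge2$.

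\begin{Proposition}\label{pell}
Let $s>0$. There are $c_*,\kappa_*>0$ with the following property. Let $\mathcal S$ be the Fourier multiplier with symbol $\phi_\infty(\omega)|\omega|^{2/\theta}/(ic_*\omega)$. If $p\in H^r_\loc(\R)$ for some $r\in[0,s]$, then
$$
p\,m-\mathcal Sm\in H_\loc^{r+\kappa_*}(\R).
$$
\end{Proposition}

\begin{proof}
Fix $\beta\in(s,1)$ and let $|\omega|\ge1$.\medskip

{\it Step 1}. An equation for $m$.

We apply \eqref{stat} with $\lambda=\delta_\xi$, $f(v)=e^{i\omega v}$ and $u=0$, and integrate against $\psi(\xi)$. On $Q$ we have $\sigma_t^2\ge c(t\wedge1)^\theta$. For $\xi\in\mathrm{supp}\,\psi$ and $\eta\notin Q$ we have $G_t(\xi,\eta)\le Ce^{-c/t}$. Therefore
\begin{equation}\label{meq}
\hat m(\omega)=i\omega\int_\R p(v)\,a(v,\omega)\,e^{i\omega v}dv+O(|\omega|^{-\infty}),
\end{equation}
where
$$
a(v,\omega)=\int_0^1\!\!\int_Q\!\int_Q\psi(\xi)\,G_t(\xi,\eta)\,e^{-\omega^2\sigma_t(\xi)^2/2}\,m^\omega_{t,\xi,\eta}(v)\,d\xi\,d\eta\,dt .
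$$

{\it Step 2}. There are $c_*>0$ and $\kappa\in(0,1]$ such that $e(v,\omega):=|\omega|^{2/\theta}a(v,\omega)-c_*m(v)$ satisfies
\begin{equation}\label{symb}
\|e(\cdot,\omega)\|_{C_b^\beta}\le C|\omega|^{-\kappa},\qquad\|p\,\partial_\omega^je(\cdot,\omega)\|_{L^1(\R)}\le C_j|\omega|^{-j},\quad j\ge0 .
\end{equation}
By scaling, for $j,b\ge0$,
\begin{equation}\label{scal}
\int_0^\infty\!\!\int_{\R^n}\Gamma_t(\xi-\eta)\,e^{-c\omega^2t^\theta}Z^j\ell^b\,d\xi\,dt=C|\omega|^{-(2+b)/\theta}.
\end{equation}
By Lemma \ref{ldec}, $\|p\,\partial_\omega^jm^\omega\|_{L^1}\le\int|p(x(\eta))|\,|I|^jd\nu\le C(Z/|\omega|)^j$. Also $|\partial_\omega^je^{-\omega^2\sigma^2/2}|\le C|\omega|^{-j}e^{-\omega^2\sigma^2/4}$. With \eqref{scal} this gives the second bound in \eqref{symb}.

For the first bound, \eqref{cov} yields
$$
\sigma_t(\xi)^2+V=c_\gamma\int_0^\infty u^\gamma\big[G_u(\xi,\xi)+G_u(\eta,\eta)-2G_{u+t}(\xi,\eta)\big]du .
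$$
The kernel $G_u(\xi,\eta)-\Gamma_u(\xi-\eta)$ is symmetric. On $Q\times Q$ it is $O(e^{-c/u})$, and its time derivative and second space derivatives are $O((1+u)^{-1-n/2})$. Since $\gamma<n/2$, we deduce that
$$
\sigma_t(\xi)^2+V=\Psi(t,\xi-\eta)+O(\ell^2),\qquad\Psi(t,y):=2c_\gamma\int_0^\infty u^\gamma[\Gamma_u(0)-\Gamma_{u+t}(y)]\,du .
$$
Note that $\Psi(b^2t,by)=b^{2\theta}\Psi(t,y)$ and $\Psi(t,y)\ge\Psi(t,0)=ct^\theta$.

In the integral defining $a$ we now make four replacements, in this order:
$$
m^\omega\ \to\ e^{-\omega^2V/2}m_\eta,\qquad\sigma_t(\xi)^2+V\ \to\ \Psi,\qquad\psi(\xi)\ \to\ \psi(\eta),\qquad G_t\ \to\ \Gamma_t .
$$
We then extend the integral to all $\xi\in\R^n$ and $t>0$. The first three errors carry the factors $Z^3\ell^\kappa$ (by \eqref{dec}), $\omega^2\ell^2\le Z^2\ell^{2-2\theta}$ and $\ell$ respectively. By \eqref{scal} they are $O(|\omega|^{-2/\theta-\kappa})$ in $C_b^\beta$, for a new $\kappa>0$. The remaining errors are $O(|\omega|^{-\infty})$. By homogeneity, what is left equals
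$$
c_*|\omega|^{-2/\theta}m(v),\qquad c_*=\int_0^\infty\!\!\int_{\R^n}\Gamma_t(y)\,e^{-\Psi(t,y)/2}dy\,dt\in(0,\infty).
$$
This proves \eqref{symb}.\medskip

{\it Step 3}. Conclusion.

For $L=2^j$, $j\ge1$, define $u_L$ by $\hat u_L(\omega)=\phi(\omega/L)\int p(v)e(v,\omega)e^{i\omega v}dv$. By \eqref{meq}, the distribution $c_*(pm-\mathcal Sm)+\sum_Lu_L$ is smooth. Write
$$
\phi(\omega/L)\,e(v,\omega)=\int_\R e_{L,y}(v)\,e^{i\omega y/L}dy,\qquad e_{L,y}(v)=\frac1{2\pi}\int_\R\phi(k)\,e(v,Lk)\,e^{-iky}dk .
$$
By \eqref{symb} and integration by parts, $\|e_{L,y}\|_{C_b^\beta}\le CL^{-\kappa}$ and $\|p\,e_{L,y}\|_{L^1}\le C_j(1+|y|)^{-j}$ for all $j$. Let $\Pi_L$ be the multiplier $\tilde\phi(\omega/L)$, where $\tilde\phi\in C_c^\infty(\R\setminus\{0\})$ equals $1$ on $\mathrm{supp}\,\phi$. Then
$$
u_L(v)=\int_\R\Pi_L(p\,e_{L,y})(v-y/L)\,dy .
$$
Let $U$ be a bounded interval. Functions of $C_b^\beta$ are multipliers of $H^r$, $p$ has polynomial growth, and $\Pi_L$ has a rescaled Schwartz kernel. Hence $\|\Pi_L(pf)\|_{L^2(U)}\le C_UL^{-r}\|f\|_{C_b^\beta}$. We use this bound, on a larger interval, for $|y|\le L^{\kappa/2}$. For the other $y$ we use $\|\Pi_Lf\|_{L^2}\le CL^{1/2}\|f\|_{L^1}$, with $j$ large. The same argument applies to $L^{-1}u_L'$, and we obtain
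$$
\|u_L\|_{L^2(U)}+L^{-1}\|u_L'\|_{L^2(U)}\le C_UL^{-r-\kappa/2}.
$$
By interpolation, $\sum_Lu_L$ converges in $H^{r+\kappa_*}(U)$ if $\kappa_*<\min\{\kappa/2,1-s\}$.
\end{proof}

\section{Proof of the main result}

Since $s<1$, Plancherel's identity gives
\begin{equation}\label{pl}
[f]_0\le C\|f\|_{H^s(\R)},\qquad\mbox{and, if }s>0,\quad[f]_\delta\le C\delta^{-s}\|f\|_{L^2(\R)} .
\end{equation}
For $|v-k|\ge2$ and $\sigma\le1$ we have $|(\zeta_kp)'_\sigma(v)|\le C\|\zeta_kp\|_\infty e^{-|v-k|}$. Taking the weight into account, Hypothesis \ref{h2} thus implies $[\zeta_kp]_0\le C|k|^{N-M/2}=Ck^{-2}$ for $|k|>k_0$. Consequently
\begin{equation}\label{tail}
[(1-\zeta_*)p]_0<\infty,\qquad\mbox{where }\zeta_*:=\sum_{|k|\le k_0}\zeta_k .
\end{equation}

If (a) holds, then $[p]_0<\infty$ by \eqref{pl} and \eqref{tail}. Letting $\delta\to0$ in \eqref{rem} gives (b). The implication (b)$\Rightarrow$(c) follows from the Riesz representation theorem, and (c)$\Rightarrow$(d) is clear. Assume now (d), that is, $|J(\varphi,h)|\le C\|\varphi\|_\infty$ for some $h\ne0$.\medskip

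{\it Step 1}. $h\in\mathcal H$.

The total variation distance between $\nu$ and its translate by $\epsilon h$ is at most $C|\epsilon|$. So these measures are not mutually singular for small $\epsilon$. Since $\nu$ is equivalent to $\mu$, the Cameron--Martin theorem gives $h\in\mathcal H$. Together with (b), this also proves the last assertion of the theorem.

If $s\le0$, then (a) is automatic. So let $s>0$. Since $\mathcal H\subset E$, we can choose the cube $Q$ of Section 4 so that $h$ does not vanish on it. With $\chi=\psi/h$ we have $T_g\in C_b^1(H)$ and
$$
J(T_g,h)=\int_\R g'(v)\,m(v)\,dv .
$$
For $L\ge2$ let $m_{\le L}$ have Fourier transform $1_{[-L,L]}\hat m$, and set $a(L)=1+\|m_{\le L}'\|_{H^{n/(2\theta)}}$. Then $a(L)-1$ is the supremum of $|J(T_g,h)|$ over real Schwartz functions $g$ such that
\begin{equation}\label{gs}
\mathrm{supp}\,\hat g\subset[-L,L],\qquad\|g\|_{H^{-n/(2\theta)}}\le1 .
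\end{equation}

{\it Step 2}. $p\in H^r_\loc$ for all $r<s$.

Let $g$ satisfy \eqref{gs}. Then $\|DT_g\|_\infty\le CL^{b_0}$ with $b_0=\frac32+\frac n{2\theta}$. Take $\Xi\in C_b^\infty(\R)$ with $\Xi(y)=y$ on $[-1,1]$. For $K\ge1$ write $T_g=K\,\Xi(T_g/K)+\varphi$. By (d),
\begin{equation}\label{split}
|J(T_g,h)|\le CK+|J(\varphi,h)| .
\end{equation}
Both $\varphi$ and $D\varphi$ vanish on $\{|T_g|\le K\}$, and $|\varphi|\le C|T_g|$. So \eqref{occ} gives, for every $q$,
\begin{equation}\label{small}
\|D\varphi\|_\infty\le CL^{b_0},\qquad\|\varphi\|_{L^2(H,\nu)}\le C_qK^{-q},\qquad|J(\varphi,h)|\le C_qL^{b_0}K^{-q}.
\end{equation}
Choosing $K=L^\epsilon$ and $q$ large, we find $a(L)\le C_\epsilon L^\epsilon$ for every $\epsilon>0$. Since $\mathcal S$ has order $2/\theta-1$, it follows from \eqref{count} that $\mathcal Sm\in H^r(\R)$ for all $r<s$.

By Lemmas \ref{locc} and \ref{ldec}, $m$ is positive and of class $C^1$. So division by $m$ preserves $H^r_\loc$ for $0\le r\le1$. Starting from $p\in L^2_\loc$ and applying Proposition \ref{pell} finitely many times, we get $p\in H^r_\loc$ for all $r<s$. One more application gives
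\begin{equation}\label{R}
R:=pm-\mathcal Sm\in H^s_\loc(\R).
\end{equation}

{\it Step 3}. The endpoint.

We now use Proposition \ref{prem} to improve the last bound in \eqref{small}. By \eqref{R},
$$
p=(1-\zeta_*)p+\frac{\zeta_*}m\big(R+\mathcal Sm_{\le L}\big)+\frac{\zeta_*}m\,\mathcal S(m-m_{\le L}).
$$
The second term has $H^s$ norm at most $Ca(L)$. The third has $L^2$ norm at most $CL^{-s/2}$, because $\mathcal Sm\in H^{s/2}$. Taking $L=\delta^{-2}$ and using \eqref{pl} and \eqref{tail}, we obtain
$$
[p]_\delta\le C\,a(\delta^{-2}),\qquad\delta^{-2}\ge2 .
$$
Let $b=2b_0\theta/(1-\theta)>1$. We apply \eqref{rem}, with $\delta=L^{-b/2}$, to the function $\varphi$ of Step 2. Then $\delta^{(1-\theta)/\theta}\|D\varphi\|_\infty\le C$, and \eqref{split} and \eqref{small} yield
$$
a(L)\le CK+C_qK^{-q}\,a(L^b),\qquad K\ge1,\ L\ge2 .
$$
Choose $q=2b-1$ and $K=a(L^b)^{1/(2b)}$. Then $a(L)\le C\,a(L^b)^{1/(2b)}$. Iterating,
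$$
\log a(L)\le C'+(2b)^{-j}\log a(L^{b^j}),\qquad j\in\N,
$$
with $C'$ independent of $j$ and $L$. The last term tends to $0$ as $j\to\infty$, since $a$ grows at most polynomially. So $a$ is bounded, and $\mathcal Sm\in H^s(\R)$. By \eqref{R}, $p\in H^s_\loc(\R)$. The proof of Theorem \ref{main} is complete.\qed

\section{Some consequences of Theorem \ref{main}}

\begin{Corollary}\label{cor}
Assume Hypothesis \ref{h1}.
\begin{enumerate}
\item[(i)] If $\gamma\le n/4$, then \eqref{ineq} holds for every $p$ satisfying Hypothesis \ref{h2}(i). If $\gamma>n/4$, there is a continuous $p$ with compact support for which $\nu$ is not Skorokhod differentiable along any $h\ne0$.
\item[(ii)] If $\gamma<(n+2)/6$, then \eqref{ineq} holds for every nonincreasing $p$ of polynomial growth. If $\gamma\ge(n+2)/6$ and $p=-\mathrm{sign}$, then $\nu$ is not Skorokhod differentiable along any $h\ne0$.
\end{enumerate}
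\end{Corollary}

\begin{proof}
We have $s\le0$ if and only if $\gamma\le n/4$. For $s>0$, the function $\vartheta(v)\sum_{j\ge1}j^{-2}\cos(2^jv)$ is not in $H^s_\loc$. This gives (i).

We have $s<\frac12$ if and only if $\gamma<(n+2)/6$. If $p$ is monotone with polynomial growth, then $\zeta_kp$ has total variation at most $C(1+|k|)^N$. Hence $|\widehat{\zeta_kp}(\omega)|\le C(1+|k|)^N/(1+|\omega|)$, which gives both (a) and Hypothesis \ref{h2}(ii) when $s<\frac12$. On the other hand $\mathrm{sign}\notin H^{1/2}_\loc$. This gives (ii).
\end{proof}

The negative case in (ii) occurs for $\frac23\le\gamma<1$ when $n=2$, and for $\frac56\le\gamma<1$ when $n=3$.

\subsection{Sobolev space and logarithmic derivative}

\begin{Proposition}
Assume Hypotheses \ref{h1} and \ref{h2}, and let $p\in H^s_\loc(\R)$. Then there is a bounded linear map $h\mapsto v^h$ from $\mathcal H$ to $L^2(H,\nu)$ such that \eqref{ibp} holds. The operator $(-A)^{-(1+\gamma)/2}D$, defined on $C_b^1(H)$, is closable from $L^2(H,\nu)$ to $L^2(H,\nu;H)$.
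\end{Proposition}

\begin{proof}
The first assertion restates \eqref{ineq}. For the second we argue as in \cite{DaDe15}. Let $\varphi_j\to0$ and $(-A)^{-(1+\gamma)/2}D\varphi_j\to F$ in $L^2$. Apply \eqref{ibp} to $\varphi_j\varphi$, with $\varphi\in C_b^1(H)$ and $h$ an eigenvector of $A$. In the limit we get $\int\varphi\,\langle F,h\rangle\,d\nu=0$. Hence $F=0$.
\end{proof}

The domain of the closure is a Sobolev space $W^{1,2}(H,\nu)$, built on the same gradient as the Malliavin Sobolev space of $\mu$.

\appendix

\section{Construction of $\nu$ and convergence of $\nu_\alpha$}

We prove Proposition \ref{pinv}, using only Section 2.\medskip

{\it Step 1}. Existence.

Fix $x\in E$ and $T>0$, and take expectations in \eqref{ito}. By \eqref{sig} and \eqref{mom}, for any solution and $t\le T$, the variable $X(t,\xi)$ has a density bounded by $C_{x,T}(t^{-\theta/2}+d(\xi)^{-\theta})$. This bound is integrable on $(0,T)\times\O$. It holds uniformly in $\alpha$ for the solutions $X_\alpha$ with reaction term $p^\alpha$.

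By \eqref{mom} and the smoothing property of $e^{tA}$, the laws of $X_\alpha$ are tight in $C([0,T];E)$. By Skorokhod's theorem we may assume that, along a sequence, $X_\alpha$ and the driving noises converge almost surely. The limit $X$ inherits the moment and density bounds. Write
$$
p^\alpha(X_\alpha)-p(X)=(p^\alpha-p^{\alpha'})(X_\alpha)+\big(p^{\alpha'}(X_\alpha)-p^{\alpha'}(X)\big)+(p^{\alpha'}-p)(X).
$$
Let $\alpha\to0$ and then $\alpha'\to0$. These bounds show that $p^\alpha(X_\alpha)\to p(X)$ in $L^1(\Omega\times(0,T)\times\O)$. So $X$ is a solution.\medskip

{\it Step 2}. Convergence of the transition probabilities.

Let $X$ be any solution and $\varphi\in C_b^1(H)$. Consider the solution with reaction term $p^\alpha$ started from $X(r)$ at time $r$, with the same noise. At time $r'>r$ its distance from $X(r')$ is at most
$e^{(r'-r)\mathrm{Lip}(p^\alpha)}\int_r^{r'}|(p-p^\alpha)(X(u))|\,du$.
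We sum the increments of $r\mapsto\E P^\alpha_{t-r}\varphi(X(r))$ over a partition of $[0,t]$, let the mesh tend to $0$, and use \eqref{grad}. This gives
$$
|\E\varphi(X(t))-P_t^\alpha\varphi(x)|\le C\|\varphi\|_\infty\int_0^t((t-r)\wedge1)^{-(1+\gamma)/2}\,\E|(p-p^\alpha)(X(r))|\,dr .
$$
The integral tends to $0$ by dominated convergence, since $X(r,\xi)$ has a density. So the law $P_t(x,\cdot)$ of $X(t)$ is the limit of $P_t^\alpha(x,\cdot)$ in total variation. In particular it is unique, and $P_t$ is a semigroup.\medskip

{\it Step 3}. The invariant measure.

Apply \eqref{c1} to $X_\alpha$ with $t=1$, $f=0$ and $F=p^\alpha(X_\alpha)$. Integrating in $y$ with respect to $\mu$ and using \eqref{mom}, we get
\begin{equation}\label{A1}
P_1^\alpha(x,U)\le C_q(1+\|x\|_\infty)^{Nq}R^{-q}+e^{CR^2}\mu(U)^{1/2}.
\end{equation}
Next apply \eqref{c1} to the stationary Ornstein--Uhlenbeck process $X$, with $f=p_0^\alpha$, $F=-p_0^\alpha(X)$ and $y=x$. Then use \eqref{c2} to pass from $p_0^\alpha$ to $p^\alpha$. We find
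\begin{equation}\label{A2}
\mu(U)\le C(1+|x|)R^{-1}+Ce^{CR^2}P_1^\alpha(x,U)^{3/8}.
\end{equation}
By Step 2, both inequalities hold for $P_1$ as well. So $P_1(x,\cdot)$ is equivalent to $\mu$ for every $x\in E$. Hence $P_t$ has at most one invariant measure, which is equivalent to $\mu$. The same holds for $P_t^\alpha$.

By \eqref{mom} and the mild equation, the Krylov--Bogoliubov theorem gives the existence of $\nu_\alpha$, and the family $(\nu_\alpha)$ is tight in $E$. For $\varphi\in C_b^1(H)$, the functions $P_t^\alpha\varphi$ are uniformly Lipschitz by \eqref{grad}, and they converge pointwise to $P_t\varphi$. So every limit point of $(\nu_\alpha)$ is invariant for $P_t$. Thus $\nu$ exists and $\nu_\alpha\to\nu$. Integrating \eqref{A1}, for $P_1$, with respect to $\nu$ gives \eqref{numu}.\qed

\begin{thebibliography}{DaRoWa09}

\bibitem[Bo10]{Bo10} V. I. Bogachev, {\it Differentiable measures and the Malliavin calculus}, American Mathematical Society, 2010.

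\bibitem[BoRo95]{BoRo95} V. I. Bogachev and M. R\"ockner, {\it Regularity of invariant measures on finite and infinite dimensional spaces and applications}, J. Funct. Anal. {\bf 133}, 1995.

\bibitem[Ce01]{Ce01} S. Cerrai, {\it Second order PDE's in finite and infinite dimension. A probabilistic approach}, Lecture Notes in Mathematics {\bf 1762}, Springer, 2001.

\bibitem[DaDe04]{DaDe04} G. Da Prato and A. Debussche, {\it Absolute continuity of the invariant measures for some stochastic PDEs}, J. Stat. Phys. {\bf 115}, 2004.

\bibitem[DaDe15]{DaDe15} G. Da Prato and A. Debussche, {\it Existence of the Fomin derivative of the invariant measure of a stochastic reaction--diffusion equation}, arXiv:1502.07490, 2015.

\bibitem[DaDe17]{DaDe17} G. Da Prato and A. Debussche, {\it An integral inequality for the invariant measure of a stochastic reaction--diffusion equation}, J. Evol. Equ. {\bf 17}, 2017; arXiv:1511.07133.

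\bibitem[DaJeRo19]{DaJeRo19} G. Da Prato, A. Jentzen and M. R\"ockner, {\it A mild It\^o formula for SPDEs}, Trans. Amer. Math. Soc. {\bf 372}, 2019.

\bibitem[DaRo02]{DaRo02} G. Da Prato and M. R\"ockner, {\it Singular dissipative stochastic equations in Hilbert spaces}, Probab. Theory Related Fields {\bf 124}, 2002.

\bibitem[DaRoWa09]{DaRoWa09} G. Da Prato, M. R\"ockner and F.-Y. Wang, {\it Singular stochastic equations on Hilbert spaces: Harnack inequalities for their transition semigroups}, J. Funct. Anal. {\bf 257}, 2009; arXiv:0811.2061.

\bibitem[DaZa14]{DaZa14} G. Da Prato and J. Zabczyk, {\it Stochastic equations in infinite dimensions}, second edition, Cambridge University Press, 2014.

\bibitem[FlGuPr10]{FlGuPr10} F. Flandoli, M. Gubinelli and E. Priola, {\it Well-posedness of the transport equation by stochastic perturbation}, Invent. Math. {\bf 180}, 2010.

\bibitem[FoPr10]{FoPr10} N. Fournier and J. Printems, {\it Absolute continuity for some one-dimensional processes}, Bernoulli {\bf 16}, 2010.

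\bibitem[HaLa15]{HaLa15} M. Hairer and C. Labb\'e, {\it A simple construction of the continuum parabolic Anderson model on $\R^2$}, Electron. Commun. Probab. {\bf 20}, 2015.

\bibitem[MaSu05]{MaSu05} J. C. Mattingly and T. M. Suidan, {\it The small scales of the stochastic Navier--Stokes equations under rough forcing}, J. Stat. Phys. {\bf 118}, 2005.

\bibitem[Pi78]{Pi78} L. D. Pitt, {\it Local times for Gaussian vector fields}, Indiana Univ. Math. J. {\bf 27}, 1978.

\bibitem[RoWa16]{RoWa} M. R\"ockner and F.-Y. Wang, {\it Closability of quadratic forms associated to invariant probability measures of SPDEs}, arXiv:1607.02563, 2016.

\bibitem[Wa13]{Wa13} F.-Y. Wang, {\it Harnack inequalities for stochastic partial differential equations}, Springer, 2013.

\end{thebibliography}

\end{document}
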